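\documentclass[letterpaper,12pt]{article}
\title{\bf Positive Solutions of the Likelihood Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pr}[thm]{Problem}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Ho\c sten, Khetan and Sturmfels found the number $N$ of complex critical points of the likelihood function on a generic complete intersection of codimension $r$ in $\pp^n$. We show that at least $N/7^r$ of them can lie in the probability simplex, for all $n$ and all degrees, unless the model is linear. The attainable fraction tends to one with $n$ for any number of quadrics, and for one or two equations of the same even degree. It equals one for quadric hypersurfaces and for curves of even degree, but not for all curves of odd degree.
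\end{abstract}

\section{Introduction}

A discrete model in algebraic statistics consists of the points of a projective variety $V\subset\pp^n$ that lie in the open probability simplex $\Delta_n$. Given counts $u_0,\ldots,u_n$, one estimates the distribution by maximizing
$$ L \,=\, \frac{p_0^{u_0}\cdots p_n^{u_n}}{(p_0+\cdots+p_n)^{u_0+\cdots+u_n}} $$
over the model. The algebraic method computes all complex critical points of $L$ and discards those outside $\Delta_n$. For generic data, the number of complex critical points is the {\em maximum likelihood (ML) degree}. Ho\c sten, Khetan and Sturmfels \cite{HKS} gave an upper bound $N$ for the ML degree of a complete intersection, and they proved that it is sharp over the complex numbers.

We ask whether this bound stays sharp when only the {\em positive} critical points, those in $\Delta_n$, are counted. For linear models it does not. There all critical points are real \cite{Var}, but concavity allows only one of them to be positive. We show that, in each fixed codimension, this is the only case in which the bound has the wrong order of magnitude.

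The smallest nonlinear example already behaves differently. A die with three faces is rolled $300$ times, and each face shows $100$ times. Its maker claims that the die is biased by a known amount, in an unknown direction:
$$ (p_0-\tfrac13)^2+(p_1-\tfrac13)^2+(p_2-\tfrac13)^2 \,=\, \tfrac1{24}. $$
The bound for conics is $N=6$. On this circle $L$ has maxima at the three permutations of $(\frac12,\frac14,\frac14)$ and minima at the three permutations of $(\frac16,\frac5{12},\frac5{12})$. Thus all six critical points are probability distributions.

The complex theory has advanced considerably since \cite{HKS}. Huh \cite{Huh} identified the ML degree of a smooth model with a signed Euler characteristic, and sparse equations are treated in \cite{LNRW}; see also the survey \cite{HS}. Rodriguez and Tang \cite{RT} study algorithmically how the real and positive solutions for a given model vary with the data. The closest earlier result is due to Friedman, Sturmfels and Wiesmann \cite{FSW}: on models parametrized by squares of linear forms, all critical points are positive. We know of no earlier result of this kind for complete intersections of prescribed degrees. Our use of widely separated scales is in the spirit of Viro's method \cite{Stu}, and our use of Chebyshev polynomials follows an idea of Chmutov \cite{Chm}.

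Section 2 defines $N_+$, the largest number of positive critical points for given degrees, and collects three perturbation lemmas. In Section 3 we prove that $N_+\geq N/7^r$ for all nonlinear complete intersections of codimension $r$. The constant depends neither on $n$ nor on the degrees.

In Section 4 the number of states grows. We show that $N_+/N\to1$ for any number of quadrics, and for one or two equations of the same even degree. Any fixed number of linear equations may be added.

The strongest statement one could hope for is that $N_+=N$ in every nonlinear case. Section 5 proves this for quadric hypersurfaces and for all curves of even degree, and disproves it for certain curves of odd degree.

Section 6 shows that, in each fixed dimension, $N$ is also the right order of magnitude for the number of local maxima, provided no equation is linear. It ends with the questions we could not settle.

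\section{Perturbing the Likelihood Equations}

Fix $1\le r\le n$ and degrees $d_1\le\cdots\le d_r$. We put
\begin{equation}\label{N}
N \,=\, d_1\cdots d_r\!\!\sum_{i_1+\cdots+i_r\le n-r}\!\! d_1^{i_1}\cdots d_r^{i_r}
\,=\!\! \sum_{\substack{a_0+\cdots+a_r=n+1\\ a_0,\ldots,a_r\geq1}}\!\! d_1^{a_1}\cdots d_r^{a_r}.
\end{equation}
By \cite[Theorem 5]{HKS}, a complete intersection of these degrees in $\pp^n$ has ML degree at most $N$, with equality for generic equations.

\begin{df}
Call a pair $(V,u)$ {\em generic} if $V$ is a smooth complete intersection of degrees $d_1,\ldots,d_r$ and ML degree $N$, and $L$ has exactly $N$ critical points on $V\setminus\{p_0\cdots p_n\sum p_i=0\}$, all nondegenerate. Let $N_+$ be the largest number of critical points in $\Delta_n$ among generic pairs with real equations and positive integer data.
\end{df}

A {\em system} consists of a smooth objective function $\phi$ and real polynomial constraints $g_j=0$. By a {\em solution} we always mean a point $x$ with positive coordinates that satisfies the Lagrange equations
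$$ g_j(x)=0 \ \hbox{ for all } j,\qquad \nabla\phi(x)=\sum\nolimits_j\mu_j\nabla g_j(x), $$
and at which the Jacobian of these equations with respect to $(x,\mu)$ is invertible. Equivalently, the $\nabla g_j(x)$ are independent and $x$ is a nondegenerate critical point. A solution determines its multipliers $\mu_j$. By the implicit function theorem it survives small perturbations, and it keeps its Morse index.

In a {\em likelihood system} the objective is $\sum u_i\log x_i$, with real {\em weights} $u_i>0$. The {\em product} of systems in disjoint sets of unknowns is obtained by adding the objectives and imposing all constraints. The numbers of solutions multiply.

\begin{lem}\label{realize}
Consider a likelihood system in $n+1$ unknowns with one constraint $\sum c_ix_i=1$, where all $c_i\geq0$, and $r$ further constraints of degrees at most $d_1,\ldots,d_r$. If it has $M$ solutions, then some generic pair has $M$ critical points in $\Delta_n$ with the same Morse indices. In particular, $N_+\geq M$.
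\end{lem}

\begin{proof}
Perturb so that all $c_i>0$, and put $p_i=c_ix_i$. This changes the objective by a constant. Homogenize the other constraints to degrees $d_1,\ldots,d_r$ using $\sum p_i$. By \cite[Theorem 5]{HKS}, the generic pairs contain a Zariski dense open set of coefficients and data. Hence a further small perturbation gives a generic pair with rational $u$. Now clear the denominators of $u$.
\end{proof}

The next lemma attaches new unknowns to a constraint.

\begin{lem}\label{attach}
Let $\Xi$ be a finite set of solutions of a likelihood system in $x$, let $g$ be one of its constraints, and let $\mu(\xi)$ be the multiplier of $g$ at $\xi\in\Xi$. Fix polynomials $h(y)$ and $f_j(x,y)$, and weights $v_i>0$. Suppose the system with
$$ \hbox{objective }\ \mu(\xi)h(y)+\sum v_i\log y_i \quad\hbox{and constraints }\ f_j(\xi,y)=0 $$
has $M(\xi)$ solutions. Replace $g$ by $g-\eps h$, add the constraints $f_j$, and give $y_i$ the weight $\eps v_i$. For small $\eps>0$, the new likelihood system has at least $\sum_\xi M(\xi)$ solutions. At these, the multiplier of $g-\eps h$ is close to $\mu(\xi)$.
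\end{lem}

\begin{proof}
Write the multiplier of $f_j$ as $\eps\lambda_j$, and divide the Lagrange equations for the $y_i$ by $\eps$. At $\eps=0$ we obtain the equations of the old system together with those of the displayed system. Their Jacobian is block triangular with invertible diagonal blocks.
\end{proof}

Most of our solutions will be found by counting sign changes.

\begin{lem}\label{separate}
Consider a system in $k$ unknowns with one constraint $g=c$, and let $t$ be a coordinate on an interval of multipliers. Suppose that the Lagrange equation for $x_l$ involves only $x_l$ and $t$, and has exactly $e$ positive roots $x_{l,1}(t)<\cdots<x_{l,e}(t)$, all simple. For $b\in\{1,\ldots,e\}^k$ put
$$ \Gamma_b(t)\,=\,g\bigl(x_{1,b_1}(t),\ldots,x_{k,b_k}(t)\bigr). $$
For almost every $c$, the pairs $(b,t)$ with $\Gamma_b(t)=c$ give distinct solutions.
\end{lem}

\begin{proof}
By Sard's Theorem, almost every $c$ is a regular value of all $\Gamma_b$. The $k\times k$ block of the Jacobian that belongs to the $x_l$ is diagonal and invertible, and its Schur complement is $\Gamma_b'(t)\neq0$. A solution determines its multiplier, hence $t$, and then also $b$.
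\end{proof}

Throughout, we use the polynomials $P_e$ and $H_e$ of degree $e$ given by
$$ P_e(y)=\prod_{b=1}^e\Bigl(1-\frac yb\Bigr),\qquad yH_e'(y)=P_e(y)-1,\qquad H_e(0)=0. $$
The function $H_e(y)+\log y$ has derivative $P_e(y)/y$. Its critical points $1,\ldots,e$ are nondegenerate, and the odd ones are local maxima.

\section{Equations of Arbitrary Degrees}

Our first theorem applies to every list of degrees other than $(1,\ldots,1)$.

\begin{thm}\label{main}
If $d_r\geq2$ then $\,N/7^r\le N_+\le N$.
\end{thm}

The hypothesis is needed, since linear spaces have $N=\binom nr$ and $N_+=1$. For a hypersurface of degree $d$ we have $N=d+d^2+\cdots+d^n$, and the proof yields $\lceil d/2\rceil\, d^{n-1}$ positive critical points. Several equations of similar degrees are harder to handle. For instance, two quadrics have $N=(n-2)2^{n+1}+4$, so we must gain a factor of order $n$ on top of the exponential. That factor comes from Proposition \ref{chain} below.

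\begin{lem}\label{branch}
Let $P$ be a real polynomial of degree $e$ with $e$ distinct positive roots and $P(0)>0$. For $\tau>0$, the polynomial $P+\tau yP'$ has $e$ simple positive roots $y_1(\tau)<\cdots<y_e(\tau)$. The value $\gamma_b(\tau)=P(y_b(\tau))$ has sign $(-1)^{b-1}$, and $|\gamma_b(\tau)|/\min(1,\tau)$ lies between two positive constants.
\end{lem}

\begin{proof}
Let $c_1<\cdots<c_e$ be the roots of $P$, and put $c_0=0$. Rolle's Theorem for $y^{1/\tau}P$ gives a root $y_b(\tau)$ in each interval $(c_{b-1},c_b)$. This accounts for all roots and gives the signs. As $\tau\to0$ we have $y_b(\tau)\to c_b$, so $\gamma_b(\tau)/\tau\to-c_bP'(c_b)\neq0$. As $\tau\to\infty$, the root $y_b(\tau)$ tends to a root of $yP'$, and $P$ does not vanish there.
\end{proof}

\begin{prop}\label{chain}
Let $e\geq2$ and $k\geq1$. For large $R$ and suitable $c$, the system with
$$ \hbox{objective }\ \sum_{l=1}^kR^{3l}\bigl(H_e(y_l)+\log y_l\bigr)\quad\hbox{and constraint }\ \sum_{l=1}^kR^lP_e(y_l)=c $$
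has at least $\frac49ke^k$ solutions.
\end{prop}

\begin{proof}
Write the multiplier as $-t$ with $t>0$. The Lagrange equation for $y_l$ is $P_e(y_l)+tR^{-2l}y_lP_e'(y_l)=0$. By Lemma \ref{branch}, Lemma \ref{separate} applies with
$$ \Gamma_b(t)\,=\,\sum_{l=1}^kR^l\,\gamma_{b_l}(tR^{-2l}). $$
At $t=R^{2i}$, the $l$th term has absolute value $R^{\,i-|l-i|}$ up to constant factors that depend only on $e$. For large $R$ the $i$th term dominates, so $\Gamma_b(R^{2i})$ has sign $(-1)^{b_i-1}$. Also $\Gamma_b(t)\to0$ as $t\to0$. For small $c>0$, the function $\Gamma_b-c$ therefore takes the signs
$$ -1,\ (-1)^{b_1-1},\ \ldots,\ (-1)^{b_k-1} $$
in this order. The first two signs differ for at least half of all $b$. Any other two consecutive signs differ for a fraction $2\lceil e/2\rceil\lfloor e/2\rfloor/e^2\geq\frac49$ of all $b$.
\end{proof}

The following estimate tells us how many unknowns to give to each equation.

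\begin{lem}\label{allocate}
Let $\rho_1,\ldots,\rho_s\in(0,1]$, let $M\geq s$ be an integer, and let $\mathcal A$ be the set of positive integer vectors $a$ with $|a|=a_1+\cdots+a_s\le M$. Then
$$ \sum_{a\in\mathcal A}\ \prod_j\rho_j^{a_j}\ \le\ 3^s\max_{k\in\mathcal A}\ \prod_jk_j\rho_j^{k_j}. $$
\end{lem}

\begin{proof}
Let $k$ be a maximizer, and let $\beta$ be the largest of the numbers $1$ and $\rho_j(k_j+1)/k_j$. If $|k|<M$ then $\beta=1$, because any $k_j$ could be raised. If $k_j\geq2$ then $\rho_jk_j/(k_j-1)\geq\beta$, because we could lower $k_j$, with or without raising another coordinate. Thus $\sigma_j=\rho_j/\beta$ lies in $[\frac{k_j-1}{k_j},\frac{k_j}{k_j+1}]$. The function $k_j\sigma^{k_j-1}(1-\sigma)$ decreases on this interval, so it is at least $(\frac{k_j}{k_j+1})^{k_j}>\frac13$ there. Since $\beta^{|a|}\le\beta^{|k|}$ for all $a\in\mathcal A$, our sum is at most
$$ \beta^{|k|}\prod_j\frac{\sigma_j}{1-\sigma_j}\ \le\ \beta^{|k|}\prod_j3k_j\sigma_j^{k_j}\ =\ 3^s\prod_jk_j\rho_j^{k_j}. \qedhere $$
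\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=d_r$, $d_0=1$ and $\rho_j=d_j/d$. Let $J$ be the set of indices $j<r$ with $d_j\geq2$, let $s=|J|$, and let $\ell=r-s\geq1$ be the number of ones among $d_0,\ldots,d_{r-1}$. In (\ref{N}) we factor out $d^{n+1}$ and sum a geometric series for each of these $\ell$ indices. Lemma \ref{allocate} then provides positive integers $k_j$ for $j\in J$, with $\sum k_j\le n-\ell$, such that
\begin{equation}\label{upper}
N\ \le\ d^{n+1}(d-1)^{-\ell}\,3^s\prod_{j\in J}k_j\rho_j^{k_j}.
\end{equation}

By Hermite interpolation there is a polynomial $A$ of degree at most $d$ with
\begin{equation}\label{hermite}
A(b)=0\quad\hbox{and}\quad bA'(b)=1\qquad\hbox{for } b=1,\ldots,\lceil d/2\rceil.
\end{equation}
These $\lceil d/2\rceil$ points solve the system with objective $\log z$ and constraint $A(z)=0$, and each has multiplier $1$. Using Lemma \ref{attach}, we attach to $A$ the product of the following systems:
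\begin{itemize}
\item $\ell$ copies of the system with objective $\log y$ and constraint $y=1$;
\item for each $j\in J$, the system of Proposition \ref{chain} with $e=d_j$ and $k=k_j$;
\item $n-\ell-\sum k_j$ copies of the unconstrained objective $H_d(y)+\log y$.
\end{itemize}
The polynomial part $h$ of their total objective has degree at most $d$. The result is a likelihood system as in Lemma \ref{realize}, and so
$$ N_+\ \geq\ \frac12\,d^{\,n+1-\ell}\Bigl(\frac49\Bigr)^{s}\prod_{j\in J}k_j\rho_j^{k_j}. $$
Dividing by (\ref{upper}) gives $N_+/N\geq\frac12(1-\frac1d)^\ell(\frac4{27})^s\geq2^{-\ell-1}7^{-s}\geq7^{-r}$.
\end{proof}

\section{Models with Many States}

We now fix the degrees and let $n$ grow. In the following cases the constant in Theorem \ref{main} can be replaced by $1-o(1)$.

\begin{thm}\label{limit}
Suppose that $s\geq1$ of the degrees equal $d\geq2$ and the others equal $1$. Assume that $d=2$ or $s\le2$. If $d$ is even then
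$$ \lim_{n\to\infty}N_+/N\,=\,1. $$
If $d$ is odd then $\,\liminf_{n\to\infty} N_+/N\geq(1-1/d)^{r-s+1}$.
\end{thm}

For example, a quartic hypersurface in a large simplex can have $99\%$ of its $4+4^2+\cdots+4^n$ critical points in that simplex. We treat the nonlinear equations first. Call a set of solutions {\em good} if one fixed constraint has a positive multiplier at all of them. In (\ref{hermite}) about half of the roots of $A$ were wasted. The law of large numbers removes this loss.

\begin{prop}\label{one}
Fix $d\geq2$. As $K\to\infty$, there are likelihood systems in $K$ unknowns with one constraint of degree $d$ and a good set of $(1-o(1))\,d^K$ solutions.
\end{prop}

\begin{proof}
Take the objective $\sum\log z_l$ and the constraint $-\sum H_d(z_l)=c$. With multiplier $1/\nu$, the Lagrange equations are $P_d(z_l)-1+\nu=0$. Fix $\eta\in(0,1)$ such that this equation has $d$ simple positive roots $\zeta_1(\nu)<\cdots<\zeta_d(\nu)$ for $|\nu-1|\le\eta$. Their product is $d!\,\nu$, and $-\zeta_bH_d'(\zeta_b)=\nu$. Hence
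$$ \frac{d}{d\nu}\sum_{b=1}^d-H_d(\zeta_b)\ =\ \nu\sum_{b=1}^d\frac{\zeta_b'}{\zeta_b}\ =\ 1. $$
Now choose $b\in\{1,\ldots,d\}^K$ uniformly at random. Then $\Gamma_b(\nu)$ is a sum of $K$ independent bounded terms. Its variance is $O(K)$, and its mean is $c_0+K(\nu-1)/d$ for some $c_0$. Take a generic $c$ with $|c-c_0|\le1$. By Chebyshev's inequality, $\Gamma_b(1-\eta)<c<\Gamma_b(1+\eta)$ with probability $1-O(1/K)$. Apply Lemma \ref{separate}.
\end{proof}

For a second equation we must also remove the factor $\frac49$ in Proposition \ref{chain}. We add a background term of size $\sqrt t$, so that each unknown whose sign opposes the background causes two sign changes.

\begin{prop}\label{two}
Fix $d\geq3$. As $K\to\infty$, there are likelihood systems in $K$ unknowns with two constraints of degree $d$ and a good set of $(1-o(1))\,Kd^K$ solutions.
\end{prop}

\begin{proof}
Put $m=\lfloor\sqrt K\rfloor$ and $k=K-2m$. Start from the system of Proposition \ref{one} in $z_1,\ldots,z_m$, with its good set $\Xi$. Define polynomials $F,E,B$ by
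$$ F(w)=\prod_{b=2}^{d-2}\Bigl(1-\frac wb\Bigr),\qquad E'=-(w-1)^2F,\qquad B=w(w-1)F. $$
We attach unknowns $y_1,\ldots,y_k$ with weights $R^{1-12l}$ and unknowns $w_1,\ldots,w_m$ with a common weight $v$. In Lemma \ref{attach} we take $h=\sum_lR^{1-12l}H_d(y_l)+\sum_jE(w_j)$ and the new constraint
$$ \sum_{l=1}^kR^{1-4l}\bigl(P_d(y_l)-P_d(z_1)\bigr)+\sum_{j=1}^mB(w_j)\,=\,c. $$
Fix a point of $\Xi$, with multiplier $1/\nu$. Then $P(y)=P_d(y)-P_d(z_1)=P_d(y)-1+\nu$ satisfies the hypothesis of Lemma \ref{branch}. Write the multiplier of the new constraint as $-t/\nu$. The Lagrange equations of the attached system are
$$ P(y_l)+tR^{8l}y_lP'(y_l)=0,\qquad v\nu+w_j\bigl(E'(w_j)+tB'(w_j)\bigr)=0. $$

First let $v=0$. For small $t>0$ the second equation has $d$ simple roots, namely $0$, $\,1\pm\sqrt t+O(t)$, and $b+O(t)$ for $2\le b\le d-2$. At the two roots near $1$ we have $B=\pm F(1)\sqrt t+O(t)$, where $F(1)>0$. At the others $B=O(t)$. Choose a root for every unknown. Let $S$ be the number of $w_j$ at the upper root near $1$, minus the number at the lower root near $1$. The left side of the constraint becomes
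$$ \Gamma(t)\,=\,\sum_{l=1}^kR^{1-4l}\gamma_{b_l}(tR^{8l})\,+\,SF(1)\sqrt t\,+\,O(t). $$
At $t=R^{-8i}$, for any real $i$, the $l$th summand has size $R^{1-4|l-i|}\sqrt t$ up to constant factors. Suppose that $S\neq0$ and that $R$ is large. Then $\Gamma(R^{-8i})$ has sign $(-1)^{b_i-1}$ for $i=1,\ldots,k$, and it has the sign of $S$ for $i=\frac12,\frac32,\ldots,k+\frac12$. So $\Gamma$ changes sign twice for each $i$ with $(-1)^{b_i-1}S<0$. Swapping the two roots near $1$ replaces $S$ by $-S$. Hence the choices with $S\neq0$ give at least $k$ sign changes on average. They form a fraction $1-o(1)$ of all $d^{m+k}$ choices, by the central limit theorem.

Now take $v>0$ small. For $t\in[R^{-8k-4},R^{-4}]$ the root $0$ becomes positive, because $E'(0)+tB'(0)<0$. All roots stay simple, and the sign changes persist for $\Gamma-c$ with $c$ small and generic. Since $\Xi$ is finite, one choice of $R,v,c$ serves all its points. Lemmas \ref{separate} and \ref{attach} give a good set of $(1-o(1))\,kd^{2m+k}$ solutions.
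\end{proof}

For many quadrics we use a different construction.

\begin{lem}\label{logs}
For $s\geq1$ and $m\geq0$ there are polynomials $Q_1,\ldots,Q_s$ of degree at most two, positive on $\rr^m$, and numbers $\alpha_j,u_i>0$, such that the unconstrained objective $\sum\alpha_j\log Q_j+\sum u_i\log x_i$ has at least $2^m\binom{m+s-1}{s-1}$ solutions.
\end{lem}

\begin{proof}
A {\em corner point} of a function $\Phi$ is a simple zero $x\geq0$ of the vector $(x_i\partial_i\Phi)_i$ such that $\partial_i\Phi(x)<0$ whenever $x_i=0$. Corner points survive $C^2$-small perturbations of $\Phi$. For small $u_i\geq0$, the equations $x_i\partial_i\Phi+u_i=0$ have a simple zero near each corner point. That zero is a corner point of $\Phi+\sum u_i\log x_i$, and it has $x_i>0$ whenever $u_i>0$. So it suffices to count corner points of $\sum\alpha_j\log Q_j$.

The numbers $M(s,l)=2^l\binom{l+s-1}{l}$ satisfy $M(s,0)=1$ and, for $l\geq1$,
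$$ M(0,l)=0,\qquad M(s,l)=2M(s,l-1)+M(s-1,l). $$
By induction on $s$ we construct the sum so that, for every $l\le m$, its restriction to $\rr^l\times\{0\}$ has at least $M(s,l)$ corner points. The case $s=0$ is trivial. Let $\Phi$ be the sum for $s-1$, with restrictions $\Phi_l$. Choose $\alpha>0$ so small that, for each $l\geq1$, the function $\Phi_l+2\alpha\log x_l$ has $M(s-1,l)$ corner points with $x_l>0$. Put $Q^{(0)}=1$, and define successively
$$ Q^{(l)}=Q^{(l-1)}+\eps(\sigma^2-2\sigma),\qquad\hbox{where }\ \sigma=x_l/\eps^2, $$
with a new small $\eps>0$ at each step. Then $Q^{(l)}$ is positive on $\rr^l$. Let $\Psi_l=\Phi_l+\alpha\log Q^{(l)}$. For bounded $\sigma$ we have
$$ \Psi_l\,=\,\Psi_{l-1}+\eps\alpha(\sigma^2-2\sigma)/Q^{(l-1)}+O(\eps^2), $$
together with all derivatives in $(x_1,\ldots,x_{l-1},\sigma)$. Divide the equation $\sigma\partial_\sigma\Psi_l=0$ by $\eps$ and apply the implicit function theorem. Each corner point of $\Psi_{l-1}$ gives two corner points of $\Psi_l$, one with $\sigma=0$ and one with $\sigma$ near $1$.

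On the other hand, $\eps^3Q^{(l)}\to x_l^2$ as $\eps\to0$. On compact subsets of $\{x_l>0\}$, the function $\Psi_l+3\alpha\log\eps$ thus converges smoothly to $\Phi_l+2\alpha\log x_l$. This gives $M(s-1,l)$ further corner points. We finish by taking $Q_s=Q^{(m)}$ and $\alpha_s=\alpha$, noting that $Q^{(m)}$ restricts to $Q^{(l)}$.
\end{proof}

\begin{prop}\label{quadrics}
For $K\geq2s$ there is a likelihood system in $K$ unknowns with $s$ quadratic constraints and a good set of $2^K\binom{K-s-1}{s-1}$ solutions.
\end{prop}

\begin{proof}
Let $\Phi$ be the objective of Lemma \ref{logs} for $m=K-2s$, and keep its weights $u_i$. For each $j$, introduce unknowns $y_j$ and $z_j$ with weights $\alpha_j(1+\eps(R^4+2))$ and $\alpha_j(1-\eps(R^4+2))$, and impose
$$ y_jz_j-Q_j(x)-\eps\bigl(y_j^2-z_j^2-2R^3(y_j-z_j)\bigr)\,=\,0. $$
Put $\sigma_j=\frac12\log(y_j/z_j)$. For small $\eps$ and bounded $(x,\sigma)$, we solve the constraints near $y_j=\sqrt{Q_j}\exp(\sigma_j)$ and $z_j=\sqrt{Q_j}\exp(-\sigma_j)$. The objective becomes
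$$ \Phi(x)+2\eps\sum_j\alpha_j\Bigl(\sinh2\sigma_j-2R^3Q_j^{-1/2}\sinh\sigma_j+(R^4+2)\sigma_j\Bigr)+O(\eps^2). $$
The derivative of the $j$th bracket with respect to $\sigma_j$ is
$$ X^2-R^3Q_j^{-1/2}X+R^4,\qquad\hbox{where }\ X=2\cosh\sigma_j. $$
Its roots are asymptotic to $RQ_j^{1/2}$ and $R^3Q_j^{-1/2}$ as $R\to\infty$. Fix $R$ such that they are distinct and exceed $2$ at each of our solutions for $\Phi$. Then there are four simple zeros $\sigma_j$. Dividing the equations for the $\sigma_j$ by $\eps$, we find $4^s$ solutions for each solution for $\Phi$. The $j$th multiplier is close to $\alpha_j/Q_j>0$.
\end{proof}

It remains to account for the linear equations, including $\sum p_i=1$. This is where the parity of $d$ enters.

\begin{lem}\label{simplex}
Let $d$ be even, let $a\geq1$, and fix finitely many numbers $\mu>0$. There are weights $v_i>0$ and a polynomial $h$ of degree at most $d$ such that, for each $\mu$, the objective $\mu h+\sum v_i\log y_i$ with constraint $y_1+\cdots+y_a=1$ has at least $(d^a-1)/(d-1)$ solutions.
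\end{lem}

\begin{proof}
The case $a=1$ is trivial, and we pass from $a$ to $a+1$. Let $G'(\sigma)=\prod_{b=1}^{d-1}(\sigma-b)$. As $d$ is even, $G'(0)<0$. So for small $v>0$, each function $\mu G(\sigma)+v\log\sigma$ has $d$ nondegenerate positive critical points. Put $\sigma=y_{a+1}/\eps^2$, add $\eps G(\sigma)$ to $h$, and give $y_{a+1}$ the weight $\eps v$. Use $\sigma$ and $\bar y_i=y_i/(1-y_{a+1})$ as coordinates. For $\sigma$ in a compact subset of $(0,\infty)$, the new objective is the old objective in $\bar y$ plus
$$ \eps\bigl(\mu G(\sigma)+v\log\sigma\bigr)+2\eps v\log\eps+O(\eps^2). $$
Each old solution thus gives $d$ new ones, at which the objective stays bounded as $\eps\to0$. At the barycenter of the new simplex, the objective grows like $\eps^{1-2d}$. Since it tends to $-\infty$ at the boundary, its global maximum is one more critical point. By Sard's Theorem, adding a small generic linear form to $h$ makes this maximum nondegenerate for each $\mu$.
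\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Put $\ell=r-s+1$. In (\ref{N}), fix $a_0$ and the exponents of the linear equations. There are at most $\binom n{s-1}$ choices for the other exponents. Summing $\ell$ geometric series gives
$$ N\ \le\ \binom n{s-1}\,d^{n+1}(d-1)^{-\ell}. $$
Fix $a\geq1$, with $a=1$ if $d$ is odd, and let $K=n+1-\ell a$. Propositions \ref{one}, \ref{two} and \ref{quadrics} provide a likelihood system in $K$ unknowns with $s$ constraints of degree $d$ and a good set of $(1-o(1))\binom n{s-1}d^K$ solutions. To the constraint with positive multipliers, attach the product of $\ell$ copies of the system in Lemma \ref{simplex}. For $a=1$ that lemma needs no parity assumption. Lemma \ref{realize} now gives
$$ \liminf_{n\to\infty}N_+/N\ \geq\ (1-d^{-a})^\ell. $$
This is the claim for odd $d$. For even $d$, let $a\to\infty$.
\end{proof}

\section{Quadrics and Curves}

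Here we ask when every complex critical point can be positive.

\begin{thm}\label{exact}
Let $\delta=d_1\cdots d_r$.
\begin{itemize}
\item[(a)] For quadric hypersurfaces, $N_+=N=2^{n+1}-2$.
\item[(b)] If $r=n-1$ and $\delta$ is even, then $N_+=N=\delta(1+d_1+\cdots+d_r)$.
\item[(c)] If $r=n-1$ and $\delta$ is odd, then $N_+\le N+\delta-\frac{n+1}2$.
\end{itemize}
\end{thm}

Part (a) extends the example in the Introduction. By (b), all $20$ critical points on a plane quartic can be positive, and so can all $20$ on an intersection of two quadrics in $\pp^3$. Part (c) gives $N_+<N$ once $n\geq2\delta$, for instance for plane cubics in $\pp^6$.

The curves in (b) will run many times along a circle. Write $\rr^k=\cc\times\rr^{k-2}$ with coordinates $(w,y_2,\ldots,y_{k-1})$, and let $C$ be the circle $\{|w|=1,\ y=0\}$.

\begin{prop}\label{curve}
Let $\phi$ be a smooth function near $C$ whose restriction to $C$ has exactly $M$ critical points, all nondegenerate. Let $e_1,\ldots,e_{k-1}$ be positive integers with $e_1$ even and product $\delta$. There are constraints of degrees at most $e_j$ under which $\phi$ has $\delta\,(M/2+\sum e_j-k)$ nondegenerate critical points arbitrarily near $C$. The gradients of the constraints are independent at these points, and half of the points are local maxima.
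\end{prop}

\begin{proof}
Put $m_1=e_1/2$ and $\sigma_1=(|w|^2-1)/\eps$. For $j\geq2$ put $m_j=e_j$ and $\sigma_j=y_j/\eps$. With $T_m$ the Chebyshev polynomial, our constraints are
$$ T_{m_j}(\sigma_j)\,=\,\lambda\,{\rm Re}\bigl(\exp(i\alpha_j)\,w^{e_j}\bigr),\qquad j=1,\ldots,k-1. $$
Use $\theta=\arg w$ and the $\sigma_j$ as coordinates. As $\eps\to0$, the objective converges smoothly to $\phi|_C(\theta)$, and the constraints converge to the equations
$$ T_{m_j}(\sigma_j)\,=\,\lambda\cos(e_j\theta+\alpha_j) $$
of a compact curve $Y$. It suffices to count critical points on $Y$.

Choose the $\alpha_j$ generic and then $\lambda>1$ close to $1$. The sets $W_j=\{\theta:\lambda|\cos(e_j\theta+\alpha_j)|\geq1\}$ are then pairwise disjoint, and they contain no critical point of $\phi|_C$. For $\theta\notin W_j$ the $j$th equation has $m_j$ simple real roots. The polynomial $T_{m_j}$ has $m_j-1$ nondegenerate critical points, with values $\pm1$. The function $\lambda\cos(e_j\theta+\alpha_j)$ takes each of these two values $2e_j$ times, with nonzero derivative. Hence the equations of $Y$ have independent gradients, and the projection $Y\to C$ is a local diffeomorphism apart from $2e_j(m_j-1)\prod_{i\neq j}m_i$ simple folds over each $W_j$.

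Each fold is a nondegenerate critical point of $\phi|_C(\theta)$ on $Y$. The other critical points are the $\prod m_j=\delta/2$ points above each critical point of $\phi|_C$. The total is
$$ \frac{\delta M}2+\delta\Bigl((e_1-2)+\sum_{j\geq2}(e_j-1)\Bigr), $$
as claimed. Since $Y$ is a union of circles, half of these are local maxima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
(a) Take any weights $u_i>0$ with sum $1$, and write $p_i=u_i(1+x_i)$. Impose $\sum u_ix_i=0$ and $\sum u_ix_i^2=\eps$, where $0<\eps<\min u_i$. All real points of this quadric lie in $\Delta_n$. The Lagrange equations have the form $1/(1+x_i)=\lambda+\mu x_i$, so, as usual for such problems, the $x_i$ take two values.

For each proper nonempty subset of $\{0,\ldots,n\}$, exactly one point of the quadric has a constant positive value $\alpha$ on the subset and a constant negative value $\beta$ on its complement. It is critical, with $\lambda+\mu x$ the secant of $1/(1+x)$ through $\alpha$ and $\beta$. By strict convexity, $\alpha$ and $\beta$ are simple roots of the Lagrange equation. So for any vector $(\dot x,\dot\lambda,\dot\mu)$ in the kernel of the Jacobian, $\dot x$ is constant on the subset and on its complement. The linearized constraints $\sum u_i\dot x_i=\sum u_ix_i\dot x_i=0$ force $\dot x=0$, and then $\dot\lambda=\dot\mu=0$. We have found $2^{n+1}-2$ solutions, and Lemma \ref{realize} applies.

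(b) Choose affine coordinates on $\{\sum p_i=1\}$ in which $C$ is the circle
$$ p_i(\theta)\,=\,\frac1{n+1}\Bigl(1-\frac12\cos\Bigl(\theta-\frac{2\pi i}{n+1}\Bigr)\Bigr),\qquad i=0,\ldots,n. $$
The product $p_0(\theta)\cdots p_n(\theta)$ is a trigonometric polynomial of degree exactly $n+1$ with period $2\pi/(n+1)$. It therefore has the form $a+b\cos((n+1)\theta+c)$ with $b\neq0$. Apply Proposition \ref{curve} to $\phi=\sum\log p_i$, with $k=n$ and $M=2(n+1)$. We get $\delta(1+\sum d_j)=N$ solutions, and Lemma \ref{realize} applies.

(c) Take a generic pair that attains $N_+$. After a perturbation, $V$ meets the $n+2$ hyperplanes $\{p_i=0\}$ and $\{\sum p_i=0\}$ transversally, in distinct points. As $\delta$ is odd, some component of the real curve is nonzero in $H_1(\rr\pp^n,\mathbb Z/2)$, so it meets every real hyperplane. The hyperplane $\{\sum p_i=0\}$ cuts this component into at most $\delta$ arcs. Together they contain at least $n+1$ zeros of $p_0\cdots p_n$.

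An arc with $m\geq1$ such zeros has $m-1$ segments between consecutive zeros. Each segment contains a critical point of $L$, by Rolle's Theorem. Two adjacent segments cannot both lie in $\Delta_n$, because a coordinate changes sign between them. So the arc has at least $m/2-1$ critical points outside $\Delta_n$, and this also holds for $m=0$. Summing over the arcs gives at least $(n+1)/2-\delta$ such points.
\end{proof}

\section{Local Maxima}

The purpose of the algorithms in \cite{HKS} is to list all local maxima. For models of fixed dimension, these can make up a fixed proportion of all complex critical points.

\begin{thm}\label{maxima}
If all $d_j\geq2$ and $m=n-r\geq1$, then some generic pair has at least $N/72^m$ local maxima in $\Delta_n$.
\end{thm}

Together with Theorem \ref{main}, this shows that $N_+\geq N/72^{\min(r,\,n-r)}$ for positive-dimensional models with no linear equation.

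\begin{proof}
Let $\delta=d_1\cdots d_r$ and $\Lambda=\max(d_r,\frac1m\sum d_j)$. We have $1/(1-x)\le4^x$ for $0\le x\le\frac12$, so (\ref{N}) gives
$$ N\ \le\ \delta\,(2\Lambda)^m\prod_j\Bigl(1-\frac{d_j}{2\Lambda}\Bigr)^{-1}\ \le\ \delta\,(4\Lambda)^m. $$
We construct a likelihood system in $n$ unknowns with at least $\delta(\Lambda/18)^m$ nondegenerate local maxima. Adding an unknown $x_0$ with constraint $x_0=1$, we then conclude by Lemma \ref{realize}.

Suppose first that $\Lambda=d_r=d$. With $A$ as in (\ref{hermite}), take the objective $\log z+\eps\sum_{l=1}^m\log y_l$ and the constraint $A(z)=\eps\sum_{l=1}^mH_d(y_l)$. Near each root $z=b$ in (\ref{hermite}), the objective equals $\log b+\eps\sum(H_d(y_l)+\log y_l)+O(\eps^2)$. This gives $\lceil d/2\rceil^{m+1}$ local maxima. Taking the product with the zero-dimensional systems $P_{d_j}(x_j)=0$ for $j<r$, we get at least $\frac12\delta(\Lambda/2)^m$, which suffices.

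Now suppose that $\sum d_j=m\Lambda$. Distribute the degrees among $m$ groups, in decreasing order, always adding to a group of smallest sum. Every group ends with sum at least $\Lambda/2$. Otherwise each group with several members would have sum below $\Lambda$, each singleton would have sum at most $\Lambda$, and the total would be below $m\Lambda$.

Consider a group with $k-1$ degrees and product $\delta'$. If all its degrees are odd, lower one of them by $1$. Call the resulting degrees $e_j$. Then $\prod e_j\geq\frac23\delta'$ and $\sum(e_j-1)\geq\Lambda/6$. Apply Proposition \ref{curve} to $\phi=\sum\log x_i$ and the circle $(2+\cos\theta,\,2+\sin\theta,\,1,\ldots,1)$ in $\rr^k$. Here $M=2$, because $(2+\cos\theta)(2+\sin\theta)$ is a function of $\cos\theta+\sin\theta$ with positive derivative. We obtain $\frac12\prod e_j\cdot\sum(e_j-1)\geq\delta'\Lambda/18$ local maxima. The product of these $m$ systems has $r+m=n$ unknowns and is the required system.
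\end{proof}

We have not determined $N_+$ in general. The counterexamples in Theorem \ref{exact}(c) all involve linear equations, and Theorem \ref{limit} does not cover all lists of degrees. Two questions remain open.

\begin{pr}
Is $N_+=N$ whenever all $d_j\geq2$? The first undecided case is that of cubics in $\pp^2$, where $N=12$.
\end{pr}

\begin{pr}
Does $N_+/N$ tend to $1$ as $n\to\infty$ for every fixed list of degrees other than $(1,\ldots,1)$?
\end{pr}

\begin{thebibliography}{9}

\bibitem{Chm} S.~V.~Chmutov: Examples of projective surfaces with many singularities, {\em J. Algebraic Geom.} {\bf 1} (1992) 191--196.

\bibitem{FSW} H.~Friedman, B.~Sturmfels and M.~Wiesmann: Squared linear models, arXiv:2505.19351.

\bibitem{HKS} S.~Ho\c sten, A.~Khetan and B.~Sturmfels: Solving the likelihood equations, {\em Found. Comput. Math.} {\bf 5} (2005) 389--407.

\bibitem{Huh} J.~Huh: The maximum likelihood degree of a very affine variety, {\em Compositio Math.} {\bf 149} (2013) 1245--1266.

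\bibitem{HS} J.~Huh and B.~Sturmfels: Likelihood geometry, in {\em Combinatorial Algebraic Geometry}, Lecture Notes in Math. 2108, Springer, 2014, 63--117.

\bibitem{LNRW} J.~Lindberg, N.~Nicholson, J.~I.~Rodriguez and Z.~Wang: The maximum likelihood degree of sparse polynomial systems, arXiv:2105.07449.

\bibitem{RT} J.~I.~Rodriguez and X.~Tang: Data-discriminants of likelihood equations, arXiv:1501.00334.

\bibitem{Stu} B.~Sturmfels: Viro's theorem for complete intersections, {\em Ann. Scuola Norm. Sup. Pisa} {\bf 21} (1994) 377--386.

\bibitem{Var} A.~Varchenko: Critical points of the product of powers of linear functions and families of bases of singular vectors, {\em Compositio Math.} {\bf 97} (1995) 385--401.

\end{thebibliography}

\end{document}
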